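\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\X}[1]{\boxed{#1}}

\begin{document}

\title{A computer-free Ramsey-type construction\\ for arrangements of segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kyn\v{c}l constructed arrangements of $n$ segments in the plane in which every pairwise crossing or pairwise disjoint subset has size at most $n^{\log 8/\log 169}$. His proof rests on two arrangements of $13$ segments, given by polynomial coordinates and verified by a computer program. We give a proof that can be checked by hand. Each of the two arrangements is replaced by a permutation diagram of seven segments with three rays attached at either end.
\end{abstract}

\section{Introduction}

By an \emph{arrangement of segments} we mean a finite set of closed segments in the plane with no three endpoints on a line. Let $r(k)$ be the maximum size of an arrangement that contains neither $k+1$ pairwise crossing nor $k+1$ pairwise disjoint segments.

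Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik~\cite{LMPT} showed that $r(k)\le k^5$, and that $r(k)\ge k^{\log 5/\log 2}$ for infinitely many $k$. K\'arolyi, Pach and T\'oth~\cite{KPT} raised the exponent in the lower bound to $\log 27/\log 4$. The best lower bound we know of is the following.

\begin{theorem}[Kyn\v{c}l~\cite{K}]\label{thm}
There are infinitely many integers $k$ for which some arrangement of $k^{\log 169/\log 8}>k^{2.4669}$ segments has at most $k$ pairwise crossing and at most $k$ pairwise disjoint members.
\end{theorem}

The difficulty is to realize a certain graph on $13$ vertices, and also its complement, by segments that all nearly coincide. In~\cite{K} this is done by listing $104$ coordinates, which are polynomials in $\varepsilon$ of degree up to $8$. A program then decides, for each of $156$ pairs of segments, whether they cross for small $\varepsilon$.

We keep the two graphs from~\cite{K} and the recursion from~\cite{LMPT}, and replace this step. An elementary lemma allows us to prescribe what happens near the left ends and near the right ends of the segments separately. What remains is to compare at most three numbers at a time in two small tables. The proof is self-contained.

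Kyn\v{c}l's coordinates already place crossings at different scales near the two ends, and this suggested our lemma. Adding segments much steeper than the previous ones is a familiar device, used for example by Middendorf and Pfeiffer~\cite{MP}. Passing between rays and segments that end on a common line is also standard; see Cardinal et al.~\cite{CFMTV}.

\section{Proof of Theorem~\ref{thm}}

As in~\cite{KPT,K,LMPT}, we repeatedly replace each segment by a thin copy of a fixed arrangement. We first describe the graphs, then realize them by thin arrangements, and finally carry out the recursion.

Let $C$ be the graph on $\mathbb{Z}_{13}=\{0,1,\dots,12\}$ in which two vertices are adjacent if they differ by $\pm1$ or $\pm5$. It has $26$ edges. The next lemma is due to Greenwood and Gleason~\cite{GG}; we include the short argument, following~\cite{K}.

\begin{lemma}\label{ramsey}
Cliques of $C$ have at most $2$ vertices, and independent sets of $C$ have at most $4$ vertices.
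\end{lemma}

\begin{proof}
Translations are automorphisms of $C$. No two of the neighbors $1,5,8,12$ of $0$ are adjacent, so there is no triangle. An independent set of size $5$ cuts $\mathbb{Z}_{13}$ into five gaps of length at least $2$. One gap has length exactly $2$, so we may assume that the set contains $0$ and $2$. Its other three vertices then lie in $\{4,9,6,11\}$. This is impossible, since $\{4,9\}$ and $\{6,11\}$ are edges.
\end{proof}

Two segments or rays \emph{cross} if they have exactly one common point and it is interior to both. A finite set of segments or rays is \emph{clean} if every two members cross or are disjoint. A small perturbation of a clean set of segments preserves both kinds of pairs. In particular, such a set can be turned into an arrangement with the same intersection graph.

Adapting a term from~\cite{K}, we call a graph \emph{flattenable} if, for every $\varepsilon>0$, it is the intersection graph of a clean set of segments, each having one endpoint within distance $\varepsilon$ of $(0,0)$ and the other within distance $\varepsilon$ of $(1,0)$. The main step is the following.

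\begin{lemma}\label{key}
Both $C$ and its complement $\overline{C}$ are flattenable.
\end{lemma}

We prove it by attaching rays to the ends of a set of segments. A \emph{cap} is a clean set of pairwise nonparallel rays in the $(u,y)$-plane such that each ray lies on a line $u=p+qy$ with $q\ne0$ and points in the direction of decreasing $u$. Thus a ray points up if $q<0$ and down if $q>0$. If the ray has a point at height $y$, we call $p+qy$ its \emph{depth} at that height.

A subset of a cap is \emph{initial at height $y$} if, for some $t$, it consists of the rays that have a depth at height $y$ and whose depth there is less than $t$. These are the rays met by a horizontal probe that comes from the left and stops just before $u=t$. The next lemma says that segments ending on a vertical line can play the role of such probes.

\begin{lemma}\label{cap}
Let $M$ be a clean set of segments such that each $s\in M$ has its left endpoint in the halfplane $x<1/2$ and its right endpoint at $(1,y_s)$, where the heights $y_s$ are distinct. Let $R$ be a cap in which no ray ends at one of these heights. For each $s\in M$, let $I_s\subseteq R$ be initial at height $y_s$.

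For every sufficiently small $\delta>0$, we can slide the right endpoint of each $s\in M$ along the line of $s$, and add one segment for each ray of $R$, so that the resulting set is clean and the following hold.
\begin{enumerate}
\item[\rm(a)] Two old segments cross if and only if they crossed before.
\item[\rm(b)] Two new segments cross if and only if their rays cross.
\item[\rm(c)] An old segment $s$ crosses exactly those new segments whose rays are in $I_s$.
\item[\rm(d)] All right endpoints are within $O(\delta)$ of the line $x=1$. The new segments have their left endpoints on $x=0$ at distinct heights. As $\delta\to0$, these heights tend to $+\infty$ for rays pointing up and to $-\infty$ for rays pointing down.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $s$ choose a threshold $t_s$ that defines $I_s$ and differs from all depths at height $y_s$. Place the cap in the $(x,y)$-plane by setting $x=1+\delta u$, and cut off its rays at $x=0$. These are the new segments. Slide the right endpoint of $s$ to $x=1+\delta t_s$.

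The lines of the old segments do not meet in a narrow strip around $x=1$, which gives (a). The lines of the new segments meet only at points with $x=1+O(\delta)$, which gives (b) and the distinctness in (d). A new segment on the line $u=p+qy$ reaches $x=0$ at height $-(p+1/\delta)/q$, and the rest of (d) follows.

For (c), let $m$ be the slope of $s$. In the coordinates $(u,y)$, the segment $s$ lies on the line $y=y_s+m\delta u$ and ends at $u=t_s$. This line meets the line $u=p+qy$ of a ray in a single point, which tends to $(p+qy_s,\,y_s)$ as $\delta\to0$. If the ray is in $I_s$, then for small $\delta$ this point is interior to both segments. Otherwise, either the ray stops short of height $y_s$ or $p+qy_s>t_s$, and for small $\delta$ the segments are disjoint.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
We use the same three steps for both graphs, with the data in Tables~\ref{tabC} and~\ref{tabD}. Segments and rays are labeled by the vertices they represent.

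\begin{enumerate}
\item Draw seven segments from the line $x=0$ to the line $x=1$, with endpoints at the heights $1,\dots,7$ shown in the table. Two of them cross if and only if their orders at the two ends differ.
\item Apply the mirror image of Lemma~\ref{cap} to their left ends, using the first cap in the table and a small $\delta$. The three new segments end on $x=1$ at distinct heights. By (d), these heights are large and positive for rays pointing up, and large and negative for rays pointing down. We write $\gg0$ and $\ll0$ for them.
\item Apply Lemma~\ref{cap} to the right ends of all ten segments, using the second cap.
\end{enumerate}

We obtain a clean set of $13$ segments whose left and right endpoints are as close as we wish to the lines $x=0$ and $x=1$, respectively. Compressing the $y$-coordinate then brings the endpoints as close as we wish to $(0,0)$ and $(1,0)$. It remains to read off the intersection graph.

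Each row of a table describes a ray, and each column describes an old segment $s$. The entry is the depth of the ray at the height of $s$, or a dot if the ray does not reach that height. For the heights $\gg0$ and $\ll0$ only the leading term is shown. The boxed entries form the set $I_s$. In every column, each boxed entry is smaller than each unboxed one, so $I_s$ is initial, as required. By (c), the boxes mark exactly the crossings between old and new segments.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
$\begin{array}{r|ll|ccccccc}
\multicolumn{3}{l|}{\text{\textbf{Left end}}\hfill\text{segment}} & 0&6&2&7&10&4&3\\
\multicolumn{3}{r|}{\text{height}} & 1&2&3&4&5&6&7\\ \hline
1 & u=y,    & y\le 3.1 & \X{1}&\X{2}&\X{3}&\cdot&\cdot&\cdot&\cdot\\
5 & u=8-y,  & y\ge 0.9 & \X{7}&\X{6}&5&4&\X{3}&\X{2}&1\\
9 & u=6+2y, & y\le 7.1 & 8&10&12&14&\X{16}&\X{18}&20
\end{array}$

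\bigskip
$\begin{array}{r|ll|cc|ccccccc|c}
\multicolumn{3}{l|}{\text{\textbf{Right end}}\hfill\text{segment}} & 1&9&0&7&6&10&3&2&4&5\\
\multicolumn{3}{r|}{\text{height}} & \ll0&\ll0&1&2&3&4&5&6&7&\gg0\\ \hline
8  & u=5+y,   & y\le 5.1 & y&\X{y}&\X{6}&\X{7}&8&9&\X{10}&\cdot&\cdot&\cdot\\
11 & u=10-y,  & y\ge 2.9 & \cdot&\cdot&\cdot&\cdot&\X{7}&\X{6}&\X{5}&4&3&-y\\
12 & u=36-5y, & y\ge 0.9 & \cdot&\cdot&\X{31}&\X{26}&21&16&11&6&\X{1}&-5y
\end{array}$
\caption{The two caps for $C$.}\label{tabC}
\end{table}

\emph{The graph $C$} (Table~\ref{tabC}). Among the first seven segments, the crossing pairs are
\[
\{6,7\},\ \{2,7\},\ \{2,10\},\ \{2,3\},\ \{3,4\}.
\]
In the left cap, the lines of the pairs $\{1,5\}$, $\{5,9\}$, $\{1,9\}$ meet at heights $4$, $2/3$, $-6$, so only the rays $1$ and $9$ cross. In the right cap, the lines of $\{8,11\}$, $\{8,12\}$, $\{11,12\}$ meet at heights $5/2$, $31/6$, $13/2$, so only the rays $11$ and $12$ cross. Together with the $9+10$ boxes, this makes $26$ crossing pairs. In each of them the labels differ by $\pm1$ or $\pm5$ modulo $13$. Hence they are precisely the edges of $C$.

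\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
$\begin{array}{r|ll|ccccccc}
\multicolumn{3}{l|}{\text{\textbf{Left end}}\hfill\text{segment}} & 12&11&5&9&4&1&8\\
\multicolumn{3}{r|}{\text{height}} & 1&2&3&4&5&6&7\\ \hline
3  & u=27-3y, & y\ge 0.9 & \X{24}&21&\X{18}&\X{15}&12&\X{9}&6\\
7  & u=14-y,  & y\ge 1.9 & \cdot&\X{12}&\X{11}&\X{10}&\X{9}&\X{8}&7\\
10 & u=36-5y, & y\ge 0.9 & \X{31}&26&21&16&\X{11}&\X{6}&\X{1}
\end{array}$

\bigskip
$\begin{array}{r|ll|ccccccc|ccc}
\multicolumn{3}{l|}{\text{\textbf{Right end}}\hfill\text{segment}} & 9&8&1&5&12&4&11&3&7&10\\
\multicolumn{3}{r|}{\text{height}} & 1&2&3&4&5&6&7&\gg0&\gg0&\gg0\\ \hline
0 & u=22-3y, & y\ge 0.9 & \X{19}&16&13&10&7&\X{4}&\X{1}&\X{-3y}&\X{-3y}&\X{-3y}\\
6 & u=16-2y, & y\ge 0.9 & \X{14}&\X{12}&10&8&\X{6}&\X{4}&2&\X{-2y}&-2y&\X{-2y}\\
2 & u=8-y,   & y\ge 0.9 & \X{7}&\X{6}&5&\X{4}&\X{3}&\X{2}&\X{1}&-y&-y&-y
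\end{array}$
\caption{The two caps for $\overline{C}$.}\label{tabD}
\end{table}

\emph{The graph $\overline{C}$} (Table~\ref{tabD}). Among the first seven segments, the disjoint pairs are
\[
\{11,12\},\ \{4,12\},\ \{4,5\},\ \{4,9\},\ \{1,9\},\ \{8,9\}.
\]
In each cap all three pairs of rays cross, at heights $9/2$, $11/2$, $13/2$ on the left and at heights $6$, $7$, $8$ on the right. The remaining disjoint pairs are given by the $8+12$ positions without a box, including the dot. This makes $26$ disjoint pairs, and again the labels in each differ by $\pm1$ or $\pm5$ modulo $13$. Hence the intersection graph is $\overline{C}$.
\end{proof}

We now complete the proof of Theorem~\ref{thm} by the recursion of~\cite{LMPT}. For graphs $G$ and $H$, let $G[H]$ be obtained by replacing each vertex of $G$ by a copy of $H$, and joining two copies completely whenever the corresponding vertices are adjacent. The numbers of vertices, the clique numbers and the independence numbers all multiply under this operation.

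If $G$ and $H$ are flattenable, then so is $G[H]$. Indeed, take a realization of $G$ for $\varepsilon/2$. Choose $\eta\in(0,\varepsilon/2)$ so small that moving endpoints by at most $\eta$ keeps crossing pairs crossing and disjoint pairs disjoint. Replace each segment $s$ by a similar copy of a realization of $H$, so thin that each of its segments has its two endpoints within $\eta$ of the respective endpoints of $s$. The result realizes $G[H]$ for $\varepsilon$.

By Lemmas~\ref{ramsey} and~\ref{key}, the graph $G_1=C[\overline{C}]$ is flattenable, has $169$ vertices, and has clique number and independence number at most $2\cdot4=8$. Put $G_{i+1}=G_i[G_1]$ and $k=8^i$. Then $G_i$ is flattenable, has $169^i=k^{\log169/\log8}$ vertices, and has no clique or independent set with more than $k$ vertices. A small perturbation of any clean realization of $G_i$ is the required arrangement. \qed

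\end{document}
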